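\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{maina}{Main Theorem A}
\newtheorem*{mainb}{Main Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\GG}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\VV}{\mathcal V}
\newcommand{\PW}{\mathcal P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\CH}{\widehat{\mathrm{CH}}}
\newcommand{\degh}{\widehat{\deg}\,}
\newcommand{\ord}{\operatorname{ord}}
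\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\half}{\tfrac12}
\newcommand{\lp}[2]{\langle #1,#2\rangle}
\newcommand{\hp}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title{On the Gross--Zagier formula in the arithmetic Chow group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

The subject of this paper is a refinement of the Gross--Zagier formula over a totally real field $F$ of degree $n$. We split the central derivative of the $L$-function into $n$ terms, one for each real place. We then prove that each term separately computes the local height of a rational point at that place, up to the logarithm of an algebraic number.

In \cite{KY}, Kudla and Yang pull back the arithmetic theta function of a Shimura curve over $\Q$ to a CM cycle, and indicate how the cuspidal part of the result leads to central derivatives. Such a pullback is a class in the arithmetic Chow group of an arithmetic curve, and formulas of Gross--Zagier type compute its degree. On $\operatorname{Spec}\Z$ the degree determines the class. On $\operatorname{Spec}O_F$ it does not, and our aim is to compute the class itself.

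An arithmetic divisor will be a pair $(\sum m_\pp\pp,(x_v)_{v\mid\infty})$ with $m_\pp\in\Q$ and $x_v\in\R$. Its degree is $\sum m_\pp\log N\pp+\sum x_v$. Dividing by the $\Q$-span of the divisors $(\sum\ord_\pp(\alpha)\pp,(-\log|\alpha|_v)_v)$, $\alpha\in F^\times$, we obtain
$$\CH=\CH{}^1(\operatorname{Spec}O_F)\otimes\Q=\R^n/\Lambda,$$
where $\Lambda$ is the $\Q$-span of the vectors $(\log|\varepsilon|_v)_v$, $\varepsilon\in O_F^\times$. A point $P\neq0$ of an elliptic curve $E/F$ has N\'eron local heights $\lambda_\pp(P)$ and $\lambda_v(P)$, and these define a class
$$\widehat h(P)=\Big(\sum_\pp\frac{\lambda_\pp(P)}{\log N\pp}\,\pp,\ (\lambda_v(P))_v\Big)\in\CH$$
whose degree is the N\'eron--Tate height over $F$.

Let $\Pi$ be a cuspidal automorphic representation of $\mathrm{PGL}_2$ over $F$ of parallel weight $2$. We assume throughout that $\Pi$ occurs on a Shimura curve, that is,
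\begin{equation}\tag{S}
\text{$n$ is odd, or $\Pi_\pp$ is square integrable for some finite prime $\pp$.}
\end{equation}

Suppose first that $\Pi$ corresponds to $E$. For the moment take $F$ of narrow class number one; the general definition is in section \ref{sec.grad}. Let $\omega_E$ be the harmonic $n$-form on the Hilbert modular variety which comes from the newform and is invariant under all partial complex conjugations. Let $\mathcal F\subset\R_+^n$ be a fundamental prism for a basis $\varepsilon_1,\dots,\varepsilon_{n-1}$ of the totally positive units, so that $\partial\mathcal F=\sum_j(\varepsilon_j-1)\mathcal F_j$. We map $\R_+^n$ to the Hilbert modular variety by $y\mapsto iy$, and normalize $\omega_E$ by
\begin{equation}\label{mellin}
\int_{\mathcal F}N(y)^s\,\omega_E=D_F^s\,(2\pi)^{-ns}\,\Gamma(1+s)^n\,L(E,1+s).
\end{equation}
The periods of $\omega_E$ span a line $\Q\Omega\subset\R$. After applying a Hecke operator that fixes $\omega_E$, the face $\mathcal F_j$ bounds a rational chain $W_j$ relative to the cusps. Put
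\begin{equation}\label{partial}
L'_v(E,1)=\int_{\mathcal F}\log y_v\;\omega_E-\sum_{j=1}^{n-1}\log|\varepsilon_j|_v\int_{W_j}\omega_E .
\end{equation}
The vector $(L'_v(E,1))_v$ is well defined modulo $\Omega\Lambda$. If $L(E,1)=0$, then $\sum_vL'_v(E,1)=L'(E,1)$.

\begin{maina}
Let $E$ be a modular elliptic curve over a totally real field $F$. Assume {\rm(S)} and $L(E,1)=0$.

{\rm(i)} Suppose that $L'(E,1)\ne0$, and let $P\in E(F)$ have infinite order. Then, for some $c\in\Q^\times$,
$$\Omega^{-1}\big(L'_v(E,1)\big)_v=c\;\widehat h(P)\qquad\text{in }\CH .$$
Equivalently, there are $N\geq1$ and $\alpha\in F^\times$, with $\ord_\pp\alpha=N\lambda_\pp(P)/\log N\pp$ for all $\pp$, such that
$$L'_v(E,1)=c\,\Omega\,\Big(\lambda_v(P)+\frac1N\log|\alpha|_v\Big)\qquad\text{for every real place }v.$$

{\rm(ii)} If $L'(E,1)=0$, then $(L'_v(E,1))_v\in\Omega\Lambda$.
\end{maina}

The sum over $v$ of the identities in (i) is the formula of Gross--Zagier, Zhang and Yuan--Zhang--Zhang \cite{GZ,Z2,YZZ}, up to a rational factor. As far as we know, the other $n-1$ relations are new. In classical terms, if $z$ is the elliptic logarithm of $P$ at $v$, then
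$$\exp\big(L'_v(E,1)/c\Omega\big)\cdot\big|e^{-z\eta(z)/2}\sigma(z)\Delta^{1/12}\big|$$
is an algebraic number whose prime factorization is given by the finite local heights of $P$. Part (ii) says that the vanishing of the single number $L'(E,1)$ forces each $L'_v(E,1)/\Omega$ to be a rational multiple of the logarithm of a unit.

Main Theorem A is a special case of a result for arbitrary $\Pi$. Let $M$ be the Hecke field of $\Pi$, and let $A/F$ be the associated abelian variety, with $\mathrm{End}(A)\otimes\Q=M$. A polarization and the canonical metrics on the Poincar\'e bundle give the Mazur--Tate pairing \cite{MT1}
$$\hp{\ }{\ }:A(F)_\Q\times A(F)_\Q\longrightarrow\CH .$$
It is functorial in $A$, and $\hp PP=2\widehat h(P)$ for an elliptic curve. Let $\VV$ be the $\Pi$-part of the rational cohomology of the Hilbert modular tower with all signs $+$. The recipe (\ref{partial}) defines a $\Q$-linear map $\nabla:\VV\to\CH$, which we call the central gradient.

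\begin{mainb}
Assume {\rm(S)} and $L(\half,\Pi)=0$.

{\rm(i)} Suppose that $L'(\half,\Pi)\neq0$, and let $P$ be a basis of $A(F)_\Q$ over $M$. There is an $M$-linear map $c:\VV\to M$, nonzero on new vectors, such that
$$\nabla(\omega)=\hp{c(\omega)P}{P}\qquad\text{for all }\omega\in\VV .$$

{\rm(ii)} If $L'(\half,\Pi)=0$, then $\nabla=0$.
\end{mainb}

The Mazur--Tate pairing takes values in quotients of the id\`ele class group. Its finite and $p$-adic quotients are the subject of the conjectures of \cite{MT2} and of the $p$-adic Gross--Zagier formulas, for example \cite{Dis}. Our theorem treats the archimedean quotient in rank one. The closest earlier work is that of Bertolini and Darmon \cite{BD}. For an elliptic curve over $\Q$ and a real quadratic field in which the bad primes split, they conjecture a formula for the circle valued part of this pairing, in terms of a derived period along a closed geodesic. Their root number is $+1$, and our result neither contains their conjecture nor follows from it. The splitting (\ref{partial}) is a cuspidal analogue of Yoshida's splitting of Shintani's formula for $\zeta'(0)$ \cite{Yo}. Bounding chains of the type $W_j$ appear in \cite{DL}.

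The proof compares two tori, as in Jacquet's relative trace formula \cite{J}. This method was first applied to heights by W.~Zhang \cite{WZ}; see also Qiu \cite{Qiu}. On the split torus we do not differentiate in $s$. We use instead a secondary intersection number of two modular symbols. An identity in hyperbolic geometry (Lemma \ref{geodesics}) shows that its component at $v$ equals, term by term, the Green function of two CM divisors on the Shimura curve at $v$. The continuous spectrum is removed with an operator of Lindenstrauss and Venkatesh \cite{LV}. The two sides of the theorem then differ by a divisor supported at finite primes.

We compute no intersection multiplicities at these primes. The difference lies in a finite dimensional space that does not depend on the test function, so its support is known in advance. On that support we choose test functions for which both local terms vanish. Degenerate test functions, and the vanishing of periods on nearby definite algebras, are ideas from \cite{YZZ}. Related ways of removing an ambiguity at finitely many primes are used in \cite{Guo} and in the works of Qiu and W.~Zhang cited there.

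Three limitations should be noted. First, we work modulo torsion and give no bound for $N$. Secondly, the constant $c$ is determined only by taking degrees. Thirdly, the theorems of Gross--Zagier and Kolyvagin type are inputs, used in Lemma \ref{global}. There is no hypothesis on the level of $\Pi$ or on the class number of $F$.

\subsection{Notation}
We write $\A$ for the ad\`eles of $F$, $G=\mathrm{PGL}_2$, and $T$ for the diagonal torus, identifying $t$ with $\mathrm{diag}(t,1)$. Put $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Haar measures on $\pp$-adic tori give volume $1$ to the maximal compact subgroup, and $d^\times t=dt/|t|$ on $\R^\times$. The function $L(s,\Pi)$ omits the gamma factors and has center $\half$. The conjugates of $\Pi$ are the $\Pi^\sigma$, $\sigma:M\to\R$. By (S), their Hecke eigenvalues satisfy $|a_\qq^\sigma|\le2\sqrt{N\qq}$. Laplacians are nonnegative.

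The map $\bigoplus_\pp\Q\,\pp\to\CH$, $D\mapsto(D,0)$, is injective, because an element of $F$ of absolute value $1$ is $\pm1$. Its image $\mathcal D$ is the group of \emph{finite classes}. A finite class has a well defined coefficient at each $\pp$.

\medskip
\centerline{\Large\bf Part I}

\section{\bf Modular symbols and the central gradient}\label{sec.grad}

\subsection{Hecke's cycles}
For a neat compact open subgroup $U\subset G(\A_f)$, let
$$Y=Y_U=G(F)\backslash(\C-\R)^n\times G(\A_f)/U,$$
and let $\overline Y$ be its Borel--Serre compactification. Chains are piecewise smooth chains in $\overline Y$ which are products near the boundary. Rapidly decreasing forms can be integrated over them, and Stokes' theorem holds. Let $\iota_v$ be the involution $z_v\mapsto\bar z_v$.

For $g\in G(\A_f)$, consider the map $F^\times\backslash\A^\times\to Y$, $t\mapsto[it_\infty,t_fg]$. Let $C_g$ be the current
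$$\beta\longmapsto\int_{F^\times\backslash\A^\times}\beta\Big(t_1\frac{\partial}{\partial t_1},\dots,t_n\frac{\partial}{\partial t_n}\Big)\,d^\times t .$$
If $\eta$ is the quadratic character of a CM extension of $F$, we define $C_g^\eta$ by inserting $\eta(t)$. These are relative $n$-cycles with rational coefficients. We write $C=C_1$ and $C^\eta=C_1^\eta$. Each $\iota_v$ fixes $C_g$ and negates $C_g^\eta$.

Let $\VV^\pm$ be the space of harmonic cuspidal $n$-forms $\omega$, of any level, which belong to the sum of the $\Pi^\sigma$, satisfy $\iota_v^*\omega=\pm\omega$ for all $v$, and have rational periods on relative cycles. Put $\VV=\VV^+$. We use the following standard facts; see \cite{Ha} for the first two and \cite{JL,W1} for the third.

(H1) If $U_\qq$ is maximal, the eigenvalues of $T_\qq$ on $H^i(Y,\C)$ for $i\ne n$, and on the cohomology of $\partial\overline Y$, have the form $\zeta+\zeta'N\qq$ with $\zeta,\zeta'$ roots of unity.

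(H2) $\VV^\pm\otimes\C\simeq\bigoplus_\sigma\Pi_f^\sigma$, and $M$ acts on $\VV^\pm$ through Hecke operators. At each level the cup product is a perfect rational pairing between $\VV^+$ and $\VV^-$.

(H3) For $\chi=1$ or $\eta$, the space $\mathrm{Hom}_{T(\A_f)}(\Pi_f^\sigma,\chi)$ is a line, spanned by the product of the normalized local Hecke integrals. For $\chi=1$ this generator is nonzero on the new vector. On the $\Pi^\sigma$-part of $\VV^+$ (resp.\ $\VV^-$), integration over $C$ (resp.\ $C^\eta$) is $L(\half,\Pi^\sigma\otimes\chi)$ times a generator.

By (H3), there is an $M$-linear map $\ell:\VV\to M$, nonzero on new vectors, which identifies $M$ with the $T(\A_f)$-coinvariants of $\VV$. The analogous statement holds for $\VV^-$ and $\eta$. Since $C$ and $C^\eta$ are rational, it follows that the vanishing of $L(\half,\Pi^\sigma\otimes\chi)$ does not depend on $\sigma$.

\subsection{The gradient}
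Consider the homomorphism
$$\kappa:F^\times\backslash\A^\times\longrightarrow\CH=\R^n/\Lambda,\qquad\kappa(t)=\Big(-\sum_\pp\ord_\pp(t)\,\pp,\ (\log|t_v|)_v\Big).$$
Its degree is $\log|t|$. The cycle $C$ is a rational multiple of the image of the manifold $F^\times\backslash\A^\times/(U\cap T(\A_f))$, each component of which is the product of an $(n-1)$-torus with $\R$. Cut this manifold into finitely many cells of the form $(\text{polytope})\times\R$. A \emph{branch} is an $\R^n$-valued lift $k$ of $\kappa$ which on each cell is smooth, with differential $d\log|t_\infty|=(d\log|t_v|)_v$. By Stokes' theorem, for rapidly decreasing $\beta$,
\begin{equation}\label{stokes}
\int_Ck\,d\beta=\int_J\beta-\int_Cd\log|t_\infty|\wedge\beta .
\end{equation}
Here $J$ is the relative $(n-1)$-cycle, with coefficients in $\Lambda$, which records the jumps of $k$ across the walls.

If $N\qq\ge7$, then $N\qq-1>2\sqrt{N\qq}$. So by (H1) there is a rational Hecke operator $e$, at primes where $U$ is maximal, which acts as the identity on $\VV^U$ and for which $eJ$ is a relative boundary.

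\begin{defn}
Choose a chain $W$ with coefficients in $\Lambda$ such that $\partial W=eJ$ modulo $\partial\overline Y$. For $\omega\in\VV^U$ put
$$\nabla(\omega)=\int_Ck\,\omega-\int_W\omega\ \in\ \R^n/\Lambda .$$
\end{defn}

\begin{lem}
The class $\nabla(\omega)$ does not depend on $W$, $e$, $k$ or $U$.
\end{lem}
\begin{proof}
Two choices of $W$ differ by a relative cycle with coefficients in $\Lambda$, and $\omega$ has rational periods. Given $e$ and $e'$, compare both with $ee'$, using $\int_{e'W}\omega=\int_W\omega$. Two branches differ by a cellwise constant function $b$ with values in $\Lambda$. Then $J$ changes by $\partial(bC)$, we may change $W$ by $e(bC)$, and the two changes in $\nabla$ cancel. Finally, a choice of $W$ at a smaller level pushes forward to a choice at level $U$.
\end{proof}

For an elliptic curve over any $F$, we normalize $\omega_E$ by requiring that $\int_C|t|^s\omega_E$ be the right side of (\ref{mellin}), and we put $(L'_v(E,1))_v=\Omega\,\nabla(\omega_E/\Omega)$. This agrees with (\ref{partial}).

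\begin{prop}\label{basic}
Assume that $L(\half,\Pi)=0$.

{\rm(i)} The map $\nabla$ factors through $\ell$. In particular, $\nabla(\VV)$ has finite dimension over $\Q$.

{\rm(ii)} $\degh\nabla(\omega)=\frac{d}{ds}\int_C|t|^s\omega\,\big|_{s=0}$. In particular, $\nabla\neq0$ if $L'(\half,\Pi)\ne0$.

{\rm(iii)} If the root number $\epsilon(\Pi)$ is $+1$, then $\nabla=0$.
\end{prop}
\begin{proof}
Right translation by $t\in T(\A_f)$ preserves $C$ and changes $\kappa$ by a constant. Hence $\nabla(t\omega)=\nabla(\omega)-\kappa(t)\int_C\omega=\nabla(\omega)$, which gives (i). Part (ii) holds because $\Lambda$ has degree zero.

Since $[it_\infty,t_fw]=[it_\infty^{-1},t_f^{-1}]$, right translation by $w\in G(\A_f)$ acts on $C$ by inversion. Thus $\nabla(w\omega)=-(-1)^n\nabla(\omega)$. On the other hand, the local functional equations give $\ell(w\omega)=\prod_\pp\epsilon(\Pi_\pp)\,\ell(\omega)=(-1)^n\epsilon(\Pi)\,\ell(\omega)$. Now (iii) follows from (i).
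\end{proof}

This proves Main Theorem B when $\epsilon(\Pi)=+1$. \emph{From now on we assume that $\epsilon(\Pi)=-1$.} By (S) and the nonvanishing theorems of \cite{W2,FH}, we can fix a CM extension $K/F$ whose character $\eta$ satisfies
$$L(\half,\Pi\otimes\eta)\ne0 .$$

\section{\bf Test functions}

\subsection{Orbital integrals}
Put $\epsilon_\pp=\eta_\pp(-1)\,\epsilon(\Pi_\pp)\,\epsilon(\Pi_\pp\otimes\eta_\pp)$. Our assumptions on the root numbers give
\begin{equation}\label{incoherent}
\prod_\pp\epsilon_\pp=(-1)^{n+1}.
\end{equation}
Let $\BB$ be the quaternion algebra over $\A_f$ with local invariants $\epsilon_\pp$. Write $\BB=K_{\A_f}\oplus K_{\A_f}j$, where $jx=\bar xj$. Put $\GG=\BB^\times/\A_f^\times$, and let $T'$ be the torus $K^\times/F^\times$. At primes where $\Pi$ and $K$ are unramified we take $j^2=1$ and identify $O_{K,\pp}\oplus O_{K,\pp}j$ with $M_2(O_\pp)$. If such a prime splits, we take $K_\pp$ to be the diagonal.

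For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ and for a quaternion $\gamma'=\alpha+\beta j$, put
$$\xi(\gamma)=\frac{ad}{ad-bc},\qquad\xi(\gamma')=\frac{N(\alpha)}{\Nrd\gamma'} .$$
An element is \emph{regular} if $\xi\ne0,1$. For $\gamma$ this means $abcd\neq0$, and for $\gamma'$ it means $\gamma'\notin T'\cup T'j$. Over a local or global field, $T\times T$ and $T'\times T'$ act freely on the regular elements, and $\xi$ separates the orbits \cite{J}. Every $\xi\ne0,1$ occurs for $G$. A value $\xi$ occurs for a quaternion algebra exactly when $\eta(\xi(\xi-1))$ is the invariant of the algebra at each place. For locally constant, compactly supported functions $\phi$ on $G(\A_f)$ and $\phi'$ on $\GG$, set
$$O(\xi,\phi)=\iint\big(\phi\cdot\eta(cd)\big)(t_1^{-1}\gamma t_2)\,dt_1\,dt_2,\qquad O'(\xi,\phi')=\iint\phi'(t_1^{-1}\gamma't_2)\,dt_1\,dt_2,$$
where $\xi(\gamma)=\xi(\gamma')=\xi$. We set $O'=0$ if there is no such $\gamma'$. The same definitions apply locally. We say that $\phi$ and $\phi'$ \emph{match} if $O=O'$ for all $\xi\ne0,1$.

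\subsection{Functions with regular support}
Fix any prime $\pp$ and realize $\Pi_\pp$ in its Kirillov model, for an additive character of conductor $O_\pp$. It carries the invariant pairing $\int f_1(a)f_2(-a)\,d^\times a$ and the linear forms $\ell_\chi(f)=\int f\chi\,d^\times a$, for $\chi=1,\eta$. Regard $\ell_\eta$ as a generalized vector by means of the pairing, and put
$$I_\pp(\phi)=\ell_1\big(\Pi_\pp(\phi)\,\ell_\eta\big),\qquad\phi\in C_c^\infty(G(F_\pp)).$$

\begin{lem}\label{regular}
There is a compact open set of regular elements, on which $\ord_\pp(ab/cd)$ is constant and $\eta(\xi(\xi-1))=\epsilon_\pp$, whose characteristic function $\phi_\pp$ satisfies $I_\pp(\phi_\pp)\ne0$. It matches a rational valued function $\phi'_\pp$ with regular support.
\end{lem}
\begin{proof}
We first show that $I_\pp$ is nonzero on the regular set. View $\chi_1,\chi_2\in C^\infty(O_\pp^\times)$ as measures on the group of the $n(x)$, and consider the function
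$$\phi=1_{T(O_\pp)}*\chi_1*\delta_w*\chi_2$$
on the big cell. Put $D(\chi_1,\chi_2)=I_\pp(\phi)$. This distribution on $O_\pp^\times\times O_\pp^\times$ transforms by $\eta(u)$ under $(x,y)\mapsto(ux,u^{-1}y)$. The element $n(x)wn(y)$ is regular unless $xy=1$. If $I_\pp$ vanished on the regular set, $D$ would therefore be a multiple of $\int\chi_1(u)\chi_2(u^{-1})\eta(u)\,du$. Then $D(\mu,\mu\eta)$ would be independent of the unitary character $\mu$.

Take $\mu$ of large conductor exponent $m$, and put $q=N\pp$. The measure $\chi_i$ acts in the Kirillov model as multiplication by its Fourier transform. For $\chi_1=\mu$ and $\chi_2=\mu\eta$, these transforms are $\mu^{-1}$ and $\mu^{-1}\eta$ on the shell $\ord a=-m$, times Gauss sums of absolute value $q^{-m/2}$. The factor $\gamma(s,\Pi_\pp\otimes\mu)$ is $q^{-2m(s-1/2)}$ times a number of absolute value $1$ \cite[Proposition 3.8]{JL}. By the functional equation, $w$ carries $\mu^{-1}1_{\ord a=-m}$ to a multiple of $\mu\,1_{\ord a=-m}$ of absolute value $1$. So $|D(\mu,\mu\eta)|$ is a nonzero constant times $q^{-m}$, a contradiction.

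Thus $I_\pp(\phi_\pp)\neq0$ for the characteristic function of some compact open regular set. After subdividing, we may assume that $\ord_\pp(ab/cd)$ and $\eta(abcd)=\eta(\xi(\xi-1))$ are constant on it. Let $\phi_\pp^w$ be the conjugate of $\phi_\pp$ by $w$. The functional equation gives $I_\pp(\phi_\pp^w)=\epsilon(\Pi_\pp)\epsilon(\Pi_\pp\otimes\eta)I_\pp(\phi_\pp)$. Conjugation by $w$ preserves $\xi$ and replaces $cd$ by $-ab$, so $O(\xi,\phi_\pp^w)=\eta(-abcd)\,O(\xi,\phi_\pp)$. On functions with regular support, $I_\pp$ depends only on the orbital integrals, by its equivariance. Hence $\eta(abcd)=\epsilon_\pp$.

The function $O(\cdot,\phi_\pp)$ is now rational valued, locally constant and compactly supported on the base of the principal $T'\times T'$-bundle of regular elements of $\GG_\pp$. This gives $\phi'_\pp$.
\end{proof}

The next lemma is the simplest case of Jacquet's fundamental lemma.

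\begin{lem}\label{FL}
Suppose that $\Pi$ and $K$ are unramified at $\pp$. If $\pp$ splits, every function matches itself. If $\pp$ is inert, the characteristic function of $G(O_\pp)$ matches itself.
\end{lem}
\begin{proof}
The split case is immediate. In the inert case both integrals vanish unless $\xi\in O_\pp$. For such $\xi$, the orbits of $T(O_\pp)\times T(O_\pp)$ in $G(O_\pp)$ with invariant $\xi$ are classified by $\ord c$ and $\ord d$. Hence
$$O(\xi)=\sum_{i=0}^{\ord(\xi-1)}(-1)^i\ \sum_{i'=0}^{\ord\xi}(-1)^{i'} .$$
This is $1$ if $\ord\xi(\xi-1)$ is even, and $0$ otherwise. On the other side, $T'(F_\pp)\subset G(O_\pp)$, and $\gamma'\in G(O_\pp)$ if and only if $\xi(\gamma')\in O_\pp$. So $O'(\xi)$ has the same values.
\end{proof}

\subsection{Global data}\label{data}
Let $S$ be a finite set of at least two primes, containing those at which $\Pi$ or $K$ ramifies. We choose it in section \ref{sec.main}. Let $\phi$ and $\phi'$ be the products of the functions of Lemma \ref{regular} at $S$ and of the characteristic functions of $G(O_\pp)$ elsewhere. Choose neat subgroups $U\subset G(\widehat O_F)$ and $U'\subset\GG$, which are products over the primes and are maximal outside $S$, under which $\phi$ and $\phi'$ are bi-invariant. Let
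$$\TT=\Q[\,T_\qq:\ \qq\notin S,\ \qq\text{ split in }K\,].$$
By Lemma \ref{FL}, $x\phi$ matches $x\phi'$ for every $x\in\TT$. Let $x\mapsto\bar x$ be the map $\TT\to M$ given by $\Pi$, and let $\mm$ be its kernel.

\begin{lem}\label{isolate}
The map $\TT\to M$ is onto. The only cuspidal representations of $G$, unramified outside $S$, on whose spherical vectors $\mm$ acts by zero are the $\Pi^\sigma$ and the $\Pi^\sigma\otimes\eta$.
\end{lem}
\begin{proof}
Suppose that $\Pi'$ has the same $\TT$-eigenvalues as $\Pi^\sigma$. Then $\Pi'\boxplus(\Pi'\otimes\eta)$ and $\Pi^\sigma\boxplus(\Pi^\sigma\otimes\eta)$ have the same Satake parameters at split primes, and both have trace zero at inert primes. The poles of the Rankin--Selberg $L$-functions against $\Pi'$ \cite{JS} then show that $\Pi'$ is $\Pi^\sigma$ or $\Pi^\sigma\otimes\eta$. The latter is not a conjugate of $\Pi$, since its central value is nonzero. So distinct $\sigma$ give distinct characters of $\TT$, and the map is onto.
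\end{proof}

Define the rational relative cycle
$$C^\eta_\psi=\vol(U)^{-1}\int\psi(g)\,C^\eta_{g^{-1}}\,dg,\qquad\psi\in\TT\phi,$$
and let $\delta_\psi$ be its Poincar\'e dual current. We have $C^\eta_{x\psi}=xC^\eta_\psi$. By (H2), there is a unique $\omega_\phi\in\VV^U$ with $\int_Y\omega_\phi\wedge\beta=\int_Y\delta_\phi\wedge\beta$ for all $\beta\in(\VV^-)^U$. By (H3), the image of $\ell(\omega_\phi)$ under the given embedding of $M$ is a nonzero multiple of $L(\half,\Pi\otimes\eta)\prod_{\pp\in S}I_\pp(\phi_\pp)$. Therefore
\begin{equation}\label{nonzero}
\ell(\omega_\phi)\ne0 .
\end{equation}

\begin{lem}\label{cusps}
There is a $\TT$-stable union $\partial_1$ of boundary components of $\overline Y$ which contains the ends of $C$ and meets no $C_\psi^\eta$, $\psi\in\TT\phi$.
\end{lem}
\begin{proof}
Fix $\pp\in S$, and let $\mathsf B$ be the upper triangular subgroup. Each boundary component has a class in $\mathsf B(F_\pp)\backslash G(F_\pp)/U_\pp$. Let $\partial_1$ consist of those with the class of $1$ or $w$. The ends of $C^\eta_{g^{-1}}$ have the classes of $g_\pp^{-1}$ and $wg_\pp^{-1}$. They lie in $\partial_1$ only if $U_\pp g_\pp$ contains a matrix with a zero entry. This does not happen on the support of $\psi$.
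\end{proof}

\medskip
\centerline{\Large\bf Part II}

\section{\bf CM divisors}

By (\ref{incoherent}), for each real place $v$ there is a quaternion algebra $B_v\supset K$ over $F$ with finite part $\BB$, split at $v$ and ramified at the other real places. We recall some facts from \cite[Chapter 3]{YZZ}. There is a Shimura curve $X=X_{U'}$ over $F$ such that, for every $v$,
$$X_v(\C)=B_v^\times\backslash(\C-\R)\times\GG/U' .$$
We assume from now on that $n\geq2$, so that $X$ is projective. For $n=1$ the degree is injective on $\CH$, and the Main Theorems are the usual Gross--Zagier formula up to a factor in $M$.

Let $z_0$ and $\bar z_0$ be the fixed points of $K^\times$ in $\C-\R$. At infinite level, the fixed locus of $T'(F)\subset\GG$ is defined over $F$. It consists of the points $[z_0,t]$ and $[\bar z_0,t]$ with $t\in T'(\A_f)$, and it is a single orbit under $T'(\A_f)\cup T'(\A_f)j$. Hence
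$$Z_g=\int_{T'(F)\backslash T'(\A_f)}\big([z_0,tg]+[\bar z_0,tg]\big)\,dt,\qquad Z_{\psi'}=\vol(U')^{-1}\int\psi'(g)\,Z_{g^{-1}}\,dg$$
are $F$-rational divisors with rational coefficients, given by these formulas at every $v$. For $\psi'\in\TT\phi'$, regularity implies that $Z_1$ and $Z_{\psi'}$ are disjoint. The same holds for all their $\TT$-translates.

Let $\Xi_v$ be the set of $\xi\in F$ with $\xi_v\notin[0,1]$ and $0<\xi_{v'}<1$ for all $v'\ne v$.

\begin{lem}\label{CMkernel}
Let $k(\cosh\mathrm{dist})$ be a smooth, compactly supported point pair invariant, and let $\mathcal K$ be the kernel it defines on $X_v(\C)$. For $\psi'\in\TT\phi'$,
$$\mathcal K(Z_1,Z_{\psi'})=2\sum_{\xi\in\Xi_v}O'(\xi,\psi')\,k(|2\xi_v-1|).$$
\end{lem}
\begin{proof}
Unfold the sum over $B_v^\times/F^\times$ into double cosets for $T'(F)$. Only regular ones contribute. For each $\gamma'$, exactly two of the four pairs $(z,\gamma'z')$ with $z,z'\in\{z_0,\bar z_0\}$ lie in a common half plane. In the disc model, $\gamma'=\left(\begin{smallmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{smallmatrix}\right)$, and for both pairs
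$$\cosh\mathrm{dist}=\frac{|\alpha|^2+|\beta|^2}{\big||\alpha|^2-|\beta|^2\big|}=|2\xi_v-1| .\qedhere$$
\end{proof}

Let $D,D'$ be disjoint $F$-rational divisors of degree zero on each geometric component of $X$. They have N\'eron symbols $\lp D{D'}_\pp\in\Q$ and $\lp D{D'}_v\in\R$ \cite{Gr}. We normalize these to be $\ord_\pp f(D)$ and $-\log|f(D)|_v$ when $D'=\operatorname{div}f$. Thus
\begin{equation}\label{green}
\lp D{D'}_v=2\pi\,\Delta^{-1}(D,D'),
\end{equation}
where we identify an operator on $X_v(\C)$ with its kernel. The class in $\CH$ of
$$[D,D']=\Big(\sum_\pp\lp D{D'}_\pp\,\pp,\ (\lp D{D'}_v)_v\Big)$$
is, up to sign, the Mazur--Tate pairing of the classes of $D$ and $D'$ in $\Jac(X)(F)_\Q$ \cite{MT1}.

The algebra $\TT$ acts through a finite dimensional semisimple quotient on the harmonic cusp forms of $Y_U$, on $\Jac(X)$ up to isogeny, and on the space spanned by the geometric components of $X$. On the last space $T_\qq$ has eigenvalues $\pm(N\qq+1)$, so $\mm$ does not occur there. Call $u\in\TT$ \emph{isolating} if $u\notin\mm$ and $u$ kills, in all three, every isotypic part other than that of $\mm$. Such elements exist, and they remain isolating when multiplied by an element outside $\mm$.

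If $L'(\half,\Pi)\neq0$, let $P$ be as in Main Theorem B. Otherwise put $P=0$.

\begin{lem}\label{global}
Let $u$ be isolating. There is $b\in M$ such that, for all $x\in\TT$,
$$[uZ_1,xuZ_{\phi'}]=\hp{\bar xbP}{P}\qquad\text{in }\CH .$$
\end{lem}
\begin{proof}
By Lemma \ref{isolate}, the classes of $uZ_1$ and $uZ_{\phi'}$ lie in an abelian subvariety of $\Jac(X)$ isogenous to a product of copies of $A$ and of its twist $A^\eta$. If $L'(\half,\Pi)=0$, both classes vanish, by the Gross--Zagier formula \cite[Theorem 1.2]{YZZ}.

If $L'(\half,\Pi)\neq0$, that formula and Kolyvagin's method show that $A(F)_\Q=MP$ and $A^\eta(F)_\Q=0$ \cite{Z2,Nek,YZZ}. The two classes are then $f(P)$ and $f'(P)$, with $f,f'\in\mathrm{Hom}(A,\Jac X)_\Q$. Since $xf'=f'\bar x$, the claim follows from the functoriality of the pairing.
\end{proof}

\section{\bf The comparison at a real place}

Let $\PW$ be the algebra of entire functions $h(\nu)$ such that $s\mapsto h(s^2)$ is the Fourier transform of a function in $C_c^\infty(\R)$. If $h\in\PW$ and $h(0)=0$, then $h(\nu)/\nu\in\PW$. The operator $h(\Delta)$ on forms on the hyperbolic plane commutes with $d$, with $d^*$ and with isometries. Its kernel is smooth and is supported within a bounded distance of the diagonal \cite{CGT}. For $h(\tau\Delta)$ this distance is $O(\sqrt\tau)$. We write $k_h(\cosh\mathrm{dist})$ for the kernel on functions.

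\begin{lem}\label{geodesics}
Let $\Gamma$ be a geodesic semicircle in the upper half plane with endpoints $x_1,x_2\neq0$, and let $\mathbf 1_\Gamma$ be the characteristic function of its exterior. Let $h\in\PW$. If $x_1x_2<0$, then
$$\int_0^{i\infty}h(\Delta)\,d\mathbf 1_\Gamma=h(0),\qquad\int_0^\infty\big(h(\Delta)\Delta\mathbf 1_\Gamma\big)(iy)\,\frac{dy}y=0 .$$
If $x_1x_2>0$, then
$$\int_0^{i\infty}h(\Delta)\,d\mathbf 1_\Gamma=0,\qquad\int_0^\infty\big(h(\Delta)\Delta\mathbf 1_\Gamma\big)(iy)\,\frac{dy}y=2\pi\,k_h\Big(\Big|\frac{x_1+x_2}{x_1-x_2}\Big|\Big).$$
\end{lem}
\begin{proof}
Far from $\Gamma$ we have $h(\Delta)\mathbf 1_\Gamma=h(0)\mathbf 1_\Gamma$. This gives the first formula in each case.

Let $r$ be the signed distance from $z$ to $\Gamma$, positive on the exterior. Let $t$ be arc length on $\Gamma$, measured from the foot of $z$. The hyperbolic cosine of the distance from $z$ to the point $t$ is $R=\cosh r\cosh t$, and its derivative along the exterior normal to $\Gamma$ is $-\sinh r$. By Green's formula,
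$$\big(h(\Delta)\Delta\mathbf 1_\Gamma\big)(z)=-\sinh r\int_\R k_h'(\cosh r\cosh t)\,dt .$$
If $\Gamma$ crosses the imaginary axis, this is odd about the crossing point, so its integral vanishes.

Otherwise, let $\rho$ be the distance between the two geodesics, so that $\cosh\rho=|x_1+x_2|/|x_1-x_2|$. Let $s$ be arc length on the imaginary axis, measured from the common perpendicular. Then $\sinh r=\sinh\rho\cosh s$. Put $p_1=\sinh\rho\sinh s$ and $p_2=\cosh r\sinh t$. We have $R^2=\cosh^2\rho+p_1^2+p_2^2$ and $dp_1\,dp_2=R\sinh r\,ds\,dt$. The integral is therefore
$$-\iint_{\R^2}\frac{k'_h(R)}R\,dp_1\,dp_2=-2\pi\int_{\cosh\rho}^\infty k_h'(R)\,dR=2\pi\,k_h(\cosh\rho).\qedhere$$
\end{proof}

On $Y$ we have $d=\sum_vd_v$, and commuting partial Laplacians $\Delta_v=d_vd_v^*+d_v^*d_v$. For $h$ in the algebraic tensor product $\PW^{\otimes n}$, write $h(\Delta)=h(\Delta_1,\dots,\Delta_n)$. Let $h^v(\nu)=h(0,\dots,\nu,\dots,0)$, with $\nu$ in position $v$.

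\begin{prop}\label{compare}
Let $\psi=x\phi$ and $\psi'=x\phi'$ with $x\in\TT$. Let $h\in\PW^{\otimes n}$ satisfy $h(0)=0$. Then $h(\Delta)\delta_\psi=d\beta$, where $\beta$ is smooth and is supported within a bounded distance of $C^\eta_\psi$. For each $e\in\TT$ and each $v$,
$$\int_Cd\log|t_v|\wedge e\beta=2^n\pi\cdot g(\Delta)(Z_1,eZ_{\psi'}),\qquad g(\nu)=h^v(\nu)/\nu,$$
where the right side is computed on $X_v(\C)$.
\end{prop}
\begin{proof}
Write $h=\sum_v\nu_vg_v$ with $g_v\in\PW^{\otimes n}$. Necessarily $(g_v)^v=g$. The current $\delta_\psi$ is killed by each $d_v$, so we may take $\beta=\sum_vd_v^*g_v(\Delta)\delta_\psi$. This construction commutes with $\TT$, and we may assume that $e=1$. Only the $v$-th term of $\beta$ contributes to the integral, since $C$ has dimension one in each factor.

We fix the sign of Poincar\'e duality as follows. An oriented geodesic is dual to $d$ of the characteristic function of the region on its left, and a product of geodesics is dual to the wedge product of these currents.

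Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be regular. In one factor $\C-\R$, consider the translate by $\gamma$ of the curve $t\mapsto it$, weighted by $\sgn t$. Its part in the upper half plane is the semicircle $\Gamma$ from $b/d$ to $a/c$, with weight $\sgn\det\gamma$. Since $a/c-b/d=\det\gamma/cd$, the dual current is $\sgn(cd)\,d\mathbf 1_\Gamma$. In the lower half plane we obtain the mirror image of this current, because both the weight and the orientation are reversed. Let $\delta_\gamma$ be the product of these currents over the real places. On $(\C-\R)^n\times G(\A_f)$ we have
\begin{equation}\label{unfold}
\delta_\psi(z,t_1)=\sum_{\gamma\in G(F)/T(F)}\delta_\gamma(z)\int_{T(\A_f)}\psi(t_1^{-1}\gamma t_2)\,\eta(t_2)\,dt_2\qquad(t_1\in T(\A_f)),
\end{equation}
and only regular $\gamma$ occur.

By Lemma \ref{cusps}, $\beta$ has compact support on $C$. So the integral over $C$ unfolds to a finite sum over $T(F)\backslash G(F)/T(F)$. For $x_1=b/d$ and $x_2=a/c$, we have $x_1x_2<0$ exactly when $0<\xi<1$, and $|x_1+x_2|/|x_1-x_2|=|2\xi-1|$. Apply Lemma \ref{geodesics} in each factor, where the two half planes contribute equally. The sign produced by moving $d_v^*$ to position $v$ cancels the sign produced by moving $d\log|t_v|$ there. Moreover $\prod_{v'}\sgn_{v'}(cd)=\eta_f(cd)$. We obtain
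$$2^n\cdot2\pi\sum_{\xi\in\Xi_v}O(\xi,\psi)\,k_g(|2\xi_v-1|).$$
Since $\psi$ and $\psi'$ match, Lemma \ref{CMkernel} completes the proof.
\end{proof}

\section{\bf From the cycle to the harmonic form}

We now deform $\delta_\psi$ to its harmonic part. To control the cusps we adapt the operator of \cite{LV}.

By Chebotarev's theorem, choose a prime $\qq=(\varpi)\notin S$, split in $K$, whose norm $q$ is a rational prime unramified in $M$. We require $\varpi$ to be totally positive and congruent to $1$ modulo the level of a principal congruence subgroup contained in $U$. Writing $\nu_v=\frac14+r_v^2$, put
$$m(T,\nu)=\prod_{(\pm,\dots,\pm)}\Big(T-2\sqrt q\,\cos\big(\textstyle\sum_v\pm r_v\log\varpi_v\big)\Big)=\sum_im_i(\nu)\,T^i .$$
Each $m_i$ is a polynomial in the functions $\cos(r_v\log\varpi_v)$, so multiplication by $m_i$ preserves $\PW^{\otimes n}$.

\begin{lem}\label{LV}
{\rm(i)} The operator $m_*=m(T_\qq,0)$ belongs to $\TT$ and not to $\mm$.

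{\rm(ii)} For $h\in\PW^{\otimes n}$, every form in the image of $m(T_\qq,\Delta)h(\Delta)$ has zero constant terms.
\end{lem}
\begin{proof}
For a set $I$ of real places, put $\varpi_I=\prod_{v\in I}\varpi_v$. Then $m(T,0)=\prod_I(T-\varpi_I-\varpi_{I^c})$, which has rational coefficients by symmetry. Its roots are at least $2\sqrt q$. On the other hand $|a_\qq|<2\sqrt q$, since $\sqrt q\notin M$. This proves (i).

Write an ad\`elic constant term in the frame formed by products of the $dx_v/y_v$ and $dy_v/y_v$. On its coefficients $f(y,g)$, the operator $\Delta_v$ acts as $-y_v^2\,\partial^2/\partial y_v^2$. Let $\tau_vf=\varpi_v^{-1/2}f(\dots,\varpi_vy_v,\dots)$. In the variable $\log|y_v|$, the operator $\Delta_v-\frac14$ acts on $|y_v|^{-1/2}f$ as minus the second derivative. By d'Alembert's formula, multiplying $h$ by $2\cos(r_v\log\varpi_v)$ composes $h(\Delta)$ with $\tau_v+\tau_v^{-1}$.

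By the Iwasawa decomposition we may take $g=tg_0$, with $t\in T(\A_f)$ and with $g_0\in G(\widehat O_F)$ trivial at $\qq$. Then
$$T_\qq f(y,tg_0)=q\,f(y,t\varpi_\qq g_0)+f(y,t\varpi_\qq^{-1}g_0)=q\,f(\varpi^{-1}y,tg_0)+f(\varpi y,tg_0).$$
The second equality uses invariance under $\varpi\in T(F)$ and the congruence condition on $\varpi$. So $T_\qq=\sqrt q\,(\prod_v\tau_v+\prod_v\tau_v^{-1})$ on constant terms. The factor of $m$ with all signs $+$ therefore acts as zero.
\end{proof}

For $\psi\in\TT\phi$, define the rational number
$$i_\pp(\psi)=\sum_{\substack{\xi\in F\\ 0<\xi_v<1\ \text{for all }v}}O\big(\xi,\ \psi\cdot\ord_\pp(ab/cd)\big).$$
The sum is finite, and it vanishes for almost all $\pp$.

By (H1), $\mm$ does not occur in $H_{n-1}(\overline Y,\partial_1;\Q)$. Fix $e\in\TT$ which kills this group and satisfies $\bar e=1$.

\begin{prop}\label{identity}
Let $u$ be isolating, and put $\omega_*=m_*u^2\omega_\phi$. For every $x\in\TT$, writing $y=xem_*$, we have in $\CH$
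$$\nabla(\bar x\,\omega_*)=2^{n-1}\Big(\sum_\pp i_\pp(yu^2\phi)\,\pp,\ \big(\lp{uZ_1}{yuZ_{\phi'}}_v\big)_v\Big).$$
\end{prop}
\begin{proof}
Put $\psi=xu^2\phi$. Consider the translates of the support of $C^\eta_{m_*\psi}$ by the correspondences that occur in $e$. By Lemma \ref{cusps} and regularity, they meet $C$ transversally in finitely many points. Choose a branch $k$ whose walls avoid these points. Choose $W$ with $\partial W=eJ$ modulo $\partial_1$, not meeting the other boundary components. Define the $\R^n$-valued functional
$$\mathcal R(\alpha)=\int_Ck\cdot e\alpha-\int_W\alpha .$$
It represents $\nabla$ on $\VV^U$. If $\beta$ vanishes near $\partial_1$, then (\ref{stokes}) gives
\begin{equation}\label{Rexact}
\mathcal R(d\beta)=-\int_Cd\log|t_\infty|\wedge e\beta .
\end{equation}
Fix $h\in\PW$ with $h(0)=1$, and put $H_\tau(\nu)=\prod_vh(\tau\nu_v)$. We compare the forms
$$\alpha_\tau=m(T_\qq,\Delta)\,H_1(\Delta)\,H_\tau(\Delta)\,\delta_\psi\qquad\text{and}\qquad\alpha'=H_\varepsilon(\Delta)\,\delta_{m_*\psi},$$
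where $\tau\to\infty$ and $\varepsilon>0$ is small and fixed.

\emph{Step 1: the limit of $\mathcal R(\alpha_\tau)$.} The form $m(T_\qq,\Delta)H_1(\Delta)\delta_\psi$ has uniform moderate growth, because it is obtained from a cycle of polynomially growing local mass by a smooth kernel of bounded support. It is cuspidal by Lemma \ref{LV}. Hence it decreases rapidly, together with all its derivatives \cite[I.2]{MW}.

By the spectral theorem, $\alpha_\tau$ converges to a harmonic cusp form $\alpha_\infty$ in each of the norms $\|(1+\sum_v\Delta_v)^N\,\cdot\,\|_{L^2}$. On cuspidal forms these norms dominate the seminorms of rapid decay, by the Sobolev inequality and the same estimates of \cite{MW}. So $\mathcal R(\alpha_\tau)\to\mathcal R(\alpha_\infty)$.

For a harmonic cusp form $\beta$ we have $\int_Y\alpha_\infty\wedge\beta=\int_Y\delta_{m_*\psi}\wedge\beta$. Decompose $\beta$ according to representations and to the signs of the $\iota_v$. Since $u$ is isolating, only the components in some $\Pi^\sigma$ or $\Pi^\sigma\otimes\eta$ contribute, and only those with all signs $-$. On $\Pi^\sigma\otimes\eta$, the integrals over the $C_g^\eta$ are multiples of $L(\half,\Pi^\sigma)=0$. Thus $\alpha_\infty=\bar x\omega_*$, and
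$$\lim_{\tau\to\infty}\mathcal R(\alpha_\tau)\equiv\nabla(\bar x\omega_*)\pmod\Lambda .$$

\emph{Step 2: the value $\mathcal R(\alpha')$.} The form $\alpha'$ is supported in a thin neighborhood of $C^\eta_{m_*\psi}$, and it is cohomologous to $\delta_{m_*\psi}$ with supports in that neighborhood. For small $\varepsilon$ the neighborhood misses $\partial W$. So $\int_W\alpha'$ is a topological intersection number, and it lies in $\Lambda$.

By (\ref{unfold}), the restriction of $e\alpha'$ to $C$ is a finite sum of bumps at the crossing points. These come from the $\gamma$ with $0<\xi_v<1$ for all $v$. There are $2^n$ crossing points for each $\gamma$, given by $t_v^2=-(ab/cd)_v$. Each bump is symmetric about its center, and $k$ is affine on its support. So the integral of $k$ against the bump is the mass of the bump times the value of $k$ at the center.

Suppose that the finite component of the center is $t_1$. Adding half the principal divisor of $ab/cd$, we see that $\kappa$ takes there the value
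$$\Big(\sum_\pp\big(\half\ord_\pp(ab/cd)-\ord_\pp t_1\big)\,\pp,\ 0\Big).$$
The coefficient of $\pp$ is the value of $\half\ord_\pp(ab/cd)$ at the matrix $t_1^{-1}\gamma t_2$. Therefore
$$\mathcal R(\alpha')=2^{n-1}\Big(\sum_\pp i_\pp(yu^2\phi)\,\pp,\ 0\Big)\qquad\text{in }\CH .$$

\emph{Step 3: the difference.} We have $\alpha_\tau-\alpha'=\sum_ih_i(\Delta)\,\delta_{T_\qq^i\psi}$, where $h_i=m_iH_1H_\tau-m_i(0)H_\varepsilon$ vanishes at $0$. Put $D=uZ_1$ and $D'=xeuZ_{\phi'}$. By (\ref{Rexact}), Proposition \ref{compare} and the self-adjointness of $u$, the $v$-th component of $\mathcal R(\alpha_\tau-\alpha')$ is
$$-2^n\pi\sum_ig_i(\Delta)(D,T_\qq^iD'),\qquad g_i(\nu)=\frac{m_i^v(\nu)\,h(\nu)\,h(\tau\nu)-m_i(0)\,h(\varepsilon\nu)}{\nu}.$$
Expand this in eigenfunctions on the compact surface $X_v(\C)$. Only positive eigenvalues occur, since $D$ has degree zero on each component. The terms containing $h(\tau\nu)$ tend to zero, by dominated convergence. The limit is therefore
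$$2^n\pi\,\big(h(\varepsilon\Delta)\Delta^{-1}\big)(D,m_*D').$$
The potential of $m_*D'$ is harmonic near the support of $D$. For small $\varepsilon$ we may thus omit $h(\varepsilon\Delta)$, by the mean value property. By (\ref{green}), the limit is $2^{n-1}\lp D{m_*D'}_v$. Together with Steps 1 and 2, this proves the proposition.
\end{proof}

\section{\bf The primes in $S$}

We show that neither side has a contribution at a prime of $S$.

\begin{lem}\label{analyticS}
If $\pp\in S$, then $i_\pp(\psi)=0$ for all $\psi\in\TT\phi$.
\end{lem}
\begin{proof}
The function $\ord_\pp(ab/cd)$ is constant on the support of $\psi$. So it suffices to show that $O(\xi,\psi)=0$ when $0<\xi_v<1$ for all $v$. For such $\xi$, the product formula gives $\prod_\pp\eta_\pp(\xi(\xi-1))=(-1)^n$. By (\ref{incoherent}), $\xi$ does not occur for $\GG$. The integral then vanishes by matching.
\end{proof}

\begin{prop}\label{geometricS}
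For $\pp\in S$, there is an isolating $u_\pp\in\TT$ such that
$$\lp{xu_\pp Z_1}{x'u_\pp Z_{\phi'}}_\pp=0\qquad\text{for all }x,x'\in\TT .$$
\end{prop}
\begin{proof}
Let $\C_\pp$ be a completed algebraic closure of $F_\pp$. Let $Q$ be a point at infinite level which is fixed by $K^\times$, so that $Z_g=\int(Qtg+Qtjg)\,dt$. We use the description of the reduction of Shimura curves and their CM points in \cite{Car}, \cite[\S5]{Z3} and \cite[Chapter 8]{YZZ}, and the uniformization theorems of \cite{RZ,BZ}. The facts needed are stated in each case.

\emph{Suppose that $\pp$ splits in $K$.} Pulling back along a finite covering of constant degree multiplies the N\'eron symbol by the degree. We may therefore pass to a Shimura curve for $\BB^\times$, with principal level at $\pp$ and sufficiently small level $V^\pp$ away from $\pp$, still maximal outside $S$. Its normalized Drinfeld model over $O_{\C_\pp}$ has the following properties.
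\begin{enumerate}
\item The ordinary locus is smooth, and it contains the reductions of all the points $Qg$.
\item The points $Qg$ and $Qg'$ have the same reduction only if $g'^\pp\in K^\times g^\pp V^\pp$.
\item For $\qq\notin S$, the operator $T_\qq$ acts on the irreducible components of the special fiber as $N\qq+1$ times a permutation.
\end{enumerate}
The function $\phi'$ has regular support at a second prime of $S$. By (2), the closures of our two divisors are disjoint. By (3), $\mm$ does not occur in the space spanned by the components, and we can choose $u_\pp$ so that $xu_\pp Z_1$ has degree zero on each of them. By (1), both statements persist on a regular model over a finite extension. There is then neither a horizontal intersection nor a vertical correction, and the symbol vanishes.

\emph{Suppose that $\pp$ does not split in $K$.} Let $B\supset K$ be the totally definite quaternion algebra whose finite invariants differ from those of $\BB$ exactly at $\pp$. It exists by (\ref{incoherent}). Let $\mathcal M$ be the set of $\C_\pp$-points of the Lubin--Tate tower if $\BB_\pp$ is split, and of the Drinfeld tower otherwise. The group $B_\pp^\times$ acts on $\mathcal M$ on the left, continuously at each finite level. The group $\BB_\pp^\times$ acts on the right, and the two centers have the same orbits. We use the following facts.
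\begin{enumerate}
\item The period map $\mathcal M\to\mathbb P^1(\C_\pp)$ is $B_\pp^\times$-equivariant, and its nonempty fibers are $\BB_\pp^\times$-torsors.
\item There is a continuous, Hecke equivariant injection
$$B^\times\backslash\mathcal M\times\BB^{\pp,\times}/\A_f^\times U'\hookrightarrow X(\C_\pp).$$
\item For a suitable identification of $B$ with $\BB$ away from $\pp$, we have $Q=[z,1]$, where $tz=zt$ for all $t\in K_\pp^\times$.
\end{enumerate}
The set $\Sigma=B^\times\backslash B_{\A_f}^\times/\A_f^\times$ is compact. For $g\in\GG$, define the continuous map
$$\rho_g:\Sigma\longrightarrow X(\C_\pp),\qquad\rho_g(b)=[\,b_\pp zg_\pp,\ b^\pp g^\pp\,].$$
Let $\mu$ be the image in $\Sigma$ of the measure on $T'(F)\backslash T'(\A_f)$. By (3), $Z_g=\rho_{g*}\mu+\rho_{jg*}\mu$. If $g$ lies in $U'$ outside $S$, then $\rho_{g*}$ commutes with $\TT$.

Suppose that the images of $\rho_g$ and $\rho_{g'}$ meet. Then $bzg_\pp\in zg'_\pp U'_\pp$ modulo the center, for some $b\in B_\pp^\times$. So $b$ fixes the period point of $z$. The elements of $B_\pp$ that preserve the corresponding line form a proper subalgebra containing the field $K_\pp$. Hence $b\in K_\pp^\times$, and (1) and (3) give $g'_\pp\in T'(F_\pp)g_\pp U'_\pp$. By regularity, this is impossible when
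$$g\in\{1,j\},\qquad g'\in\{1,j\}\cdot(\operatorname{supp}\phi')^{-1}.$$
Modulo $U'$ there are finitely many such pairs $(g,g')$.

The N\'eron symbol is computed by a Green function $\mathcal G$ on $X(\C_\pp)\times X(\C_\pp)$ which is locally constant off the diagonal \cite{Z1}. For each pair $(g,g')$ as above, the function $\mathcal G(\rho_g(b),\rho_{g'}(b'))$ is thus locally constant on the compact set $\Sigma\times\Sigma$. So all these functions factor through $\Sigma/V\times\Sigma/V$, for a single compact open subgroup $V$ which is maximal outside $S$.

Consider the image of $\mu$ in the semisimple $\TT$-module $\Q[\Sigma/V]$. By Lemma \ref{isolate}, the $\mm$-part of this module is spanned by forms in the Jacquet--Langlands transfers of the $\Pi^\sigma$ and the $\Pi^\sigma\otimes\eta$. Their integrals against $\mu$ vanish by Waldspurger's theorem \cite{W1}, because $L(\half,\Pi^\sigma)L(\half,\Pi^\sigma\otimes\eta)=0$. So some isolating $u_\pp$ kills the image of $\mu$, and this $u_\pp$ has the required property.
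\end{proof}

\section{\bf The main formula}\label{sec.main}

\begin{proof}[Proof of Main Theorem B]
As explained above, we may assume that $\epsilon(\Pi)=-1$ and $n\geq2$. By Proposition \ref{basic}, the subspace
$$\mathcal W=\nabla(\VV)+\hp{MP}{P}\ \subset\ \CH$$
has finite dimension over $\Q$. It does not depend on any test function. All the finite classes in $\mathcal W$ are therefore supported on one finite set of primes. \emph{We choose the set $S$ of section \ref{data} to contain this set.}

Put $u=\prod_{\pp\in S}u_\pp$. Take $b$ as in Lemma \ref{global} and $\omega_*$ as in Proposition \ref{identity}. For $x\in\TT$ and $y=xem_*$, these two results give
$$\nabla(\bar x\omega_*)-2^{n-1}\hp{\bar ybP}{P}=2^{n-1}\Big(\sum_\pp\big(i_\pp(yu^2\phi)-\lp{uZ_1}{yuZ_{\phi'}}_\pp\big)\,\pp,\ 0\Big).$$
The left side lies in $\mathcal W$ and the right side lies in $\mathcal D$. By the choice of $S$, the coefficients outside $S$ vanish. By Lemma \ref{analyticS} and Proposition \ref{geometricS}, so do the coefficients in $S$. Hence both sides are zero.

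By Lemma \ref{isolate}, $\bar x$ runs through all of $M$. By (\ref{nonzero}) and Lemma \ref{LV}, $\ell(\omega_*)\neq0$. Since $\nabla$ factors through $\ell$, we conclude that
$$\nabla(\omega)=\hp{c(\omega)P}{P},\qquad c(\omega)=2^{n-1}\,\bar m_*\,b\,\frac{\ell(\omega)}{\ell(\omega_*)} .$$
If $L'(\half,\Pi)=0$, then $P=0$, and this is (ii). Otherwise $\nabla\neq0$ by Proposition \ref{basic}. Then $c$ is a nonzero multiple of $\ell$, and this is (i).
\end{proof}

\begin{proof}[Proof of Main Theorem A]
Take $M=\Q$, $A=E$ and $\omega=\omega_E/\Omega$ in Main Theorem B. The second form of (i) is the definition of equality in $\CH$, after clearing denominators.
\end{proof}

\begin{rem}
There is an independent check on the constants in Proposition \ref{identity}. Let $\pp\notin S$ be inert, and suppose that $m=\ord_\pp\xi$ is odd and positive. The local factor at $\pp$ of the corresponding term of $i_\pp$ is $\sum_{i=0}^m(-1)^i(m-2i)=m+1$. This is twice the length $\frac12(m+1)$ given by Gross's theory of canonical liftings, as in \cite[Proposition 4.1]{KY}. The factor $2$ is the one in Lemma \ref{CMkernel}. The proof above does not use this computation.
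\end{rem}

\end{document}
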